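# Global rigidity of alternating holomorphic curves in the 6-pseudosphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collier and Toulisse proved that equivariant alternating holomorphic curves in $\mathbf H^{4,2}$ are infinitesimally rigid, and left their uniqueness open. We prove that a representation of a closed surface group into $\mathsf G_2'$ preserves at most one such curve, and that the holonomy map embeds the moduli space of these curves in the character variety. The proof is a global saddle-point argument for area. It extends to alternating surfaces in $\mathbf H^{p,2}$ for every $p\ge3$, and we determine which of those have Anosov holonomy.

## 1. Introduction

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$ and let $\Gamma=\pi_1\Sigma$. The split octonions give the quadric $\mathbf H^{4,2}\subset\mathbb R^{4,3}$ a $\mathsf G_2'$-invariant almost complex structure. An immersed holomorphic curve is *alternating* if it is spacelike, is not totally geodesic, and its second fundamental form has negative definite image.

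Let $\mathcal H(\Sigma)$ be the space of pairs $(\rho,f)$, where $\rho:\Gamma\to\mathsf G_2'$ and $f:\widetilde\Sigma\to\mathbf H^{4,2}$ is a $\rho$-equivariant alternating holomorphic curve, modulo $\mathsf G_2'\times\mathrm{Diff}_0(\Sigma)$. Forgetting $f$ gives the holonomy map to the character variety,
$$\mathrm{Hol}:\mathcal H(\Sigma)\to\mathcal X(\Sigma,\mathsf G_2').$$

### Previous results

Collier and Toulisse [CT, Theorem B] showed that $\mathcal H(\Sigma)$ is a disjoint union of spaces $\mathcal H_d(\Sigma)$ of complex dimension $d+8g-8$, for $0\le d\le 6g-6$. Their Theorem C is infinitesimal rigidity, which says that $\mathrm{Hol}$ is an immersion.

For $d=6g-6$ the holonomies are the Hitchin representations, and uniqueness is due to Labourie [La2]. The case $d=0$ is governed by affine spheres, whose uniqueness is due to Loftin [Lo] and Labourie [La1]. Collier and Toulisse point out that their argument does not give uniqueness for $0<d<6g-6$. They raise both this question and the question of whether the holonomies are Anosov.

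Infinitesimal rigidity has since been widely generalized. Nie [Nie] proved it for a class of A-surfaces. Collier–Toulisse–Wentworth [CTW, Theorem G] proved it for cyclic Higgs bundles, and Li–Zhang [LZ] for cyclic and $n$-alternating surfaces, including noncompact ones.

For a different family of cyclic Higgs bundles, the minimal Slodowy slices, Bronstein–Davalo–Li [BDL] proved that the holonomies are Anosov and that the holonomy map is proper and is an immersion at stable points. Davalo–Evans [DE] proved the Anosov property for cyclic $\mathsf G_2'$-Higgs bundles; we know this work only from the account in [BDL].

To our knowledge, global uniqueness was not known for any $0<d<6g-6$.

### New results

A *reparametrization* is the lift to $\widetilde\Sigma$, commuting with $\Gamma$, of an element of $\mathrm{Diff}_0(\Sigma)$.

**Theorem A (global rigidity).** *Let $f,f'$ be alternating holomorphic curves, equivariant under the same $\rho:\Gamma\to\mathsf G_2'$. Then $f'\circ\psi=f$ for a reparametrization $\psi$. Thus $\mathrm{Hol}$ is injective on all of $\mathcal H(\Sigma)$.*

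Nothing is assumed about the degrees or the induced complex structures of the two curves.

We give $\mathcal H(\Sigma)$ the quotient of the topology in which $\rho$ converges, and $f$ and its Frenet splitting converge smoothly on compact sets.

**Theorem B (embedding).** *The map $\mathrm{Hol}$ is a homeomorphism onto its image. For $d\ge g$ the image of $\mathcal H_d(\Sigma)$ is closed, so $\mathcal H_d(\Sigma)$ is properly embedded. For $d\le g-1$, taking the closure of the image adds only holonomies of totally geodesic holomorphic curves.*

Such degenerations do occur for $d\le g-1$ [CT, §5.7].

The octonions enter the proof of Theorem A only at its last step. In §2 we define *alternating surfaces* in $\mathbf H^{p,2}$. Their third fundamental form $\eta$ satisfies either $|\eta|<1$ everywhere or $|\eta|\equiv1$. In the second case we call the surface *exceptional*, and its holonomy has positive-dimensional centralizer on a subgroup of index at most two. An alternating holomorphic curve is exceptional exactly when $d=0$.

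**Theorem C.** *Let $p\ge3$, and let $f:\widetilde\Sigma\to\mathbf H^{p,2}$ be an alternating surface, equivariant under $\rho:\Gamma\to\mathsf O(p,3)$.*

1. *If $f'$ is another $\rho$-equivariant alternating surface, then $f'\circ\psi=\pm\, c\circ f$ for a reparametrization $\psi$ and some $c\in\mathsf{SO}_0(p,3)$ commuting with $\rho$. If $f$ is not exceptional, one can take $c=1$.*
2. *The representation $\rho$ is $P_1$-Anosov (projective Anosov) if and only if $f$ is not exceptional.*

In view of [DE], we claim no novelty for the $\mathsf G_2'$ case of part 2.

### The idea

Nie observed that the second variation of area of these surfaces is of saddle type. We make this saddle global.

The surface $f$ lies in a complete spacelike $p$-manifold ruled by hyperbolic spaces, and it minimizes area there. A second surface $f'$ lies in a family of timelike 2-spheres, and it maximizes area among spacelike sections of that family. Each sphere meets the $p$-manifold exactly once. The intersection points form a surface whose area is at least that of $f$ and at most that of $f'$. Exchanging $f$ and $f'$ forces equality.

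## 2. Alternating surfaces

Let $E=\mathbb R^{p,3}$, with its form $\langle\cdot,\cdot\rangle$ extended complex bilinearly, and let $\mathbf H^{p,2}=\{v:\langle v,v\rangle=-1\}$. For $v$ in the complexification of a definite subspace, put $|v|^2=|\langle v,\bar v\rangle|$.

**Definition 2.1.** An *alternating surface* is a spacelike immersion $f:\widetilde\Sigma\to\mathbf H^{p,2}$ together with an orthogonal splitting
$$\widetilde\Sigma\times E=\mathbb Rf\oplus T\oplus N\oplus B.$$
Here $T$ is the tangent bundle, $N$ is an oriented negative definite plane bundle, and $B$ is positive definite. We require that, for local unit sections $Z$ of $T^{1,0}$ and $\nu$ of $N^{1,0}$, there be a function $\beta$ and a section $\eta$ of $B_{\mathbb C}$ with
$$
\begin{aligned}
df&=\theta Z+\bar\theta\bar Z,\\
dZ&=\bar\theta f+\nabla Z+\beta\theta\,\nu,\\
d\nu&=\bar\beta\bar\theta Z+\nabla\nu+\theta\,\eta,\\
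dw&=\nabla w+\bar\theta\langle w,\bar\eta\rangle\nu+\theta\langle w,\eta\rangle\bar\nu\qquad\text{for sections $w$ of $B$.}
\end{aligned}\tag{1}
$$
In these formulas $\nabla$ is the connection induced on each summand, and $\theta$ is the $(1,0)$-form dual to $Z$. The induced metric is $h=2\theta\bar\theta$, with area form $dA=i\theta\wedge\bar\theta$.

We allow $\beta\equiv0$. We always assume that $f$ and the splitting are equivariant under some $\rho:\Gamma\to\mathsf O(p,3)$, so that $h$, $|\beta|$ and $|\eta|$ descend to $\Sigma$. Compare the A-surfaces of [Nie] and the 3-alternating surfaces of [LZ].

The next lemma is a maximum principle of a kind familiar for cyclic Higgs bundles [DL, ST].

**Lemma 2.2.** *We have $|\beta|<1$ everywhere. Either $|\eta|<1$ everywhere or $|\eta|\equiv1$.*

*Proof.* Write curvature forms as $\mathsf R\,\theta\wedge\bar\theta$. The diagonal components of $d^2=0$ in (1) give
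$$
\mathsf R_{T^{1,0}}=|\beta|^2-1,\qquad \mathsf R_{N^{1,0}}=|\eta|^2-|\beta|^2,\qquad \mathsf R_Bw=\langle w,\eta\rangle\bar\eta-\langle w,\bar\eta\rangle\eta. \tag{2}
$$
The first of these is the Gauss curvature of $h$.

The off-diagonal components say that $\beta$ and $\eta$ represent holomorphic sections of $(T^{1,0})^{-2}\otimes N^{1,0}$ and of $(T^{1,0}\otimes N^{1,0})^{-1}\otimes B_{\mathbb C}$. Away from its zeros, a holomorphic section $\sigma$ of a Hermitian bundle satisfies
$$\Delta\log|\sigma|=|\sigma|^{-2}\big(|(\nabla_Z\sigma)^\perp|^2-(\mathsf R\sigma,\sigma)\big),$$
where $\perp$ denotes the component orthogonal to $\sigma$. Hence
$$
\Delta\log|\eta|\ \ge\ |\eta|^2-1+\frac{|\eta|^4-|\langle\eta,\eta\rangle|^2}{|\eta|^2}\ \ge\ |\eta|^2-1,\tag{3}
$$
$$
\Delta\log|\beta|=3|\beta|^2-2-|\eta|^2 .
$$
Evaluating at maximum points on $\Sigma$ gives first $|\eta|\le1$ and then $|\beta|\le1$.

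Since $x^2-1\ge2\log x$, it follows that $\Delta\log|\eta|\ge2\log|\eta|$ and $\Delta\log|\beta|\ge6\log|\beta|$. By the strong maximum principle, the closed sets $\{|\eta|=1\}$ and $\{|\beta|=1\}$ are open. Finally, $|\beta|\equiv1$ would make $h$ flat, contradicting Gauss–Bonnet. ∎

**Lemma 2.3.** *Suppose $|\eta|\equiv1$. Then $\mathbb C\eta$ is spanned by a parallel real unit section $u$ of $B$, unique up to sign. There is a constant $P\in\mathfrak{so}(p,3)$ with $Pf=u$, $Pu=f$, $P^3=P$, and $\ker P$ positive definite. It commutes with $\rho(\gamma)$ whenever $\gamma$ preserves $u$.*

*Proof.* Both inequalities in (3) are equalities. The first shows that the line $\mathbb C\eta$ is parallel, and the second that it is real. This gives $u$.

Rotate $\nu$ so that $\eta=u$. Then $du=\theta\bar\nu+\bar\theta\nu$. Let $P$ be the real bundle endomorphism which exchanges $f$ with $u$, exchanges $Z$ with $\bar\nu=du(Z)$, and vanishes on $B\cap u^\perp$. It is skew and depends only on the surface and on $u$. It remains to show that $P$ is constant.

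Write $\nabla Z=\mu Z$ and $\nabla\bar\nu=\mu'\bar\nu$, with $\mu,\mu'$ imaginary. The equations $d^2f=d^2u=0$ give $\theta\wedge\mu=d\theta=\theta\wedge\mu'$, so $\mu=\mu'$. Therefore $du=P\,df$ and
$$d\bar\nu=\bar\theta u+\mu\bar\nu+\beta\theta\bar Z=P\,dZ.$$
Also $B\cap u^\perp$ is preserved by $d$, and $P^2=1$ on its orthogonal complement. So $P$ commutes with $d$. ∎

### The holomorphic case

Let $p=4$ and $E=\operatorname{Im}\mathbb O'$, with cross product $\times$. The almost complex structure along $f$ is $J=f\times(\cdot)$. Call an alternating surface *holomorphic* if $JZ=iZ$ and $J\nu=i\nu$.

By [CT, §3.6], alternating holomorphic curves with their Frenet splittings are exactly the holomorphic alternating surfaces with $\beta\not\equiv0$. The integer $d$ is the degree of the complex line bundle $(B,J)$ on $\Sigma$.

We use the following algebraic facts [CT, §§2–3].

- The form $\langle x\times y,z\rangle$ is skew, and $x\times Jx\in\mathbb Rf$ for $x\perp f$. Hence the product of any two of $T,N,B$ lies in the third.
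- If $x\perp y$, then $\langle x\times y,x\times y\rangle=-\langle x,x\rangle\langle y,y\rangle$.
- The product trivializes $T^{1,0}\otimes N^{1,0}\otimes B^{1,0}$.

Differentiating $f\times\nu=i\nu$ along a real unit vector $X$ gives $X\times\nu=\theta(X)(i-J)\eta$. Since $|X\times\nu|=1$ and $|\theta(X)|^2=\frac12$, we get $|\eta|^2\ge\frac12$. The third fact and (2) then give
$$
2\pi d=\int_\Sigma(1-|\eta|^2)\,dA\ \le\ \tfrac12\operatorname{Area}(h).\tag{4}
$$
In particular, the surface is exceptional if and only if $d=0$.

## 3. A ruled spacelike submanifold

Let $\pi:M\to\widetilde\Sigma$ be the total space of $B$. It has dimension $p$. Define an equivariant map
$$F:M\to\mathbf H^{p,2},\qquad F(x,w)=a f(x)+w,\qquad a=\sqrt{1+|w|^2}.$$

**Lemma 3.1.** *The map $F$ is a spacelike immersion. Its induced metric $h_M$ is complete, and $h_M\ge\pi^*h$.*

*Proof.* By (1), $dF$ is the orthogonal sum of $da\,f+\nabla w$, of $a\,df$, and of $\bar\theta\langle w,\bar\eta\rangle\nu+\theta\langle w,\eta\rangle\bar\nu$. Hence
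$$
h_M=\big(|\nabla w|^2-da^2\big)+\big(1+|w|^2-|\langle w,\eta\rangle|^2\big)\pi^*h.\tag{5}
$$
Now $da=\langle w,\nabla w\rangle/a$ and $|\eta|\le1$, so
$$
h_M\ \ge\ \frac{|\nabla w|^2}{1+|w|^2}+\pi^*h. \tag{6}
$$
The right side is positive definite. Along a path of finite length, both $x$ and $\operatorname{arsinh}|w|$ stay bounded. So $h_M$ is complete. ∎

The next two lemmas are standard for complete spacelike $p$-manifolds in $\mathbf H^{p,q}$; see [CTT, SST]. We include the proofs. Let $\mathrm{Gr}$ be the symmetric space of negative definite 3-planes in $E$.

**Lemma 3.2.** *For each $V\in\mathrm{Gr}$ there is exactly one point $m(V)\in M$ with $F(m(V))\in V$. The map $m:\mathrm{Gr}\to M$ is smooth and $\Gamma$-equivariant.*

*Proof.* Write points of $\mathbf H^{p,2}$ as $q+\sqrt{1+|q|^2}\,\omega$, with $q\in V^\perp$ and $\omega$ a unit vector of $V$. The metric becomes
$$\Big[|dq|^2-\big(d\sqrt{1+|q|^2}\big)^2\Big]-(1+|q|^2)|d\omega|^2 .$$
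The bracket is a hyperbolic metric on $V^\perp\cong\mathbb R^p$. Its pullback under $q\circ F$ dominates $h_M$, so it is a complete Riemannian metric. Thus $q\circ F:M\to V^\perp$ is a covering map, and hence a diffeomorphism.

The point $m(V)$ is the unique zero of $q\circ F$. Smoothness follows from the implicit function theorem, and equivariance from uniqueness. ∎

**Lemma 3.3.** *For $m_0,m_1\in M$,*
$$-\langle F(m_0),F(m_1)\rangle\ \ge\ \cosh d_h(\pi m_0,\pi m_1).$$

*Proof.* Put $v=F(m_0)$ and $\chi=-\langle v,F\rangle$. If $|\chi(m_1)|<1$, then $v$ and $F(m_1)$ span a negative definite plane, contradicting Lemma 3.2. Since $\chi(m_0)=1$ and $M$ is connected, $\chi\ge1$.

The orthogonal complement in $E$ of the tangent space of $M$ at $m_1$ is a negative definite 3-plane containing $F(m_1)$. Decomposing $v$ accordingly gives $|\operatorname{grad}\chi|^2\ge\chi^2-1$. If $\chi(m_1)=1$, then $m_1$ is a critical point, so $v$ lies in this 3-plane. Lemma 3.2 then gives $m_1=m_0$.

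Thus $r=\operatorname{arcosh}\chi$ is smooth off $m_0$, with $|\operatorname{grad}r|\ge1$. The descending gradient line from $m_1$ has length at most $r(m_1)$, and by completeness it converges to $m_0$. Since $\pi$ is 1-Lipschitz, the result follows. ∎

## 4. Area comparison and uniqueness

For a map $V':\widetilde\Sigma\to\mathrm{Gr}$ and a section $s$ of $V'$, the vector $dV'(X)s$ is the component of $ds(X)$ in $V'^\perp$.

**Proposition 4.1.** *Let $f$ be a $\rho$-equivariant alternating surface. Let $V':\widetilde\Sigma\to\mathrm{Gr}$ be any smooth $\rho$-equivariant map. Let $h'$ be any metric on $\Sigma$, with local unit $(1,0)$-vector $Z'$. Put*
$$s=F\circ m\circ V',\qquad \Psi=\pi\circ m\circ V':(\widetilde\Sigma,h')\to(\widetilde\Sigma,h).$$
*Then $s$ is a unit section of $V'$, and the signed Jacobian of $\Psi$ satisfies*
$$
\operatorname{Jac}\Psi\le\tfrac12\operatorname{tr}_{h'}\Psi^*h\le|dV'(Z')s|^2,\qquad \int_\Sigma\operatorname{Jac}\Psi\,dA'=\operatorname{Area}(h).\tag{7}
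$$

*Proof.* The first inequality is the arithmetic–geometric mean inequality.

For real $X$, Lemma 3.1 and the negativity of $V'$ give
$$|d\Psi(X)|_h^2\le\langle ds(X),ds(X)\rangle\le|dV'(X)s|^2 .$$
Averaging over an $h'$-orthonormal basis gives the second inequality.

The map $\Psi$ commutes with $\Gamma$. It therefore descends to a self-map of $\Sigma$ homotopic to the identity, which has degree one. This gives the integral formula. ∎

### Proof of Theorem C(1)

Denote the data of $f'$ with primes. Apply Proposition 4.1 to its induced metric $h'$ and its Gauss map $V'=\mathbb Rf'\oplus N'$. Write
$$s=a'f'+\zeta\nu'+\bar\zeta\bar\nu',\qquad a'^2+2|\zeta|^2=1 .$$
By (1), $dV'(Z')s=a'Z'+\bar\zeta\beta'\bar Z'+\zeta\eta'$. These three terms are Hermitian orthogonal, so
$$
|dV'(Z')s|^2=1-|\zeta|^2\big(2-|\beta'|^2-|\eta'|^2\big).\tag{8}
$$
By Lemma 2.2 this is at most $1$, with equality only where $\zeta=0$. Now (7) gives $\operatorname{Area}(h)\le\operatorname{Area}(h')$. Exchanging $f$ and $f'$ shows that the areas are equal.

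It follows that $\zeta\equiv0$ and $\operatorname{Jac}\Psi=\frac12\operatorname{tr}_{h'}\Psi^*h=1$ everywhere. Thus $s=\varepsilon f'$ for a constant sign $\varepsilon$, and $\Psi$ is an orientation-preserving local isometry. By completeness and simple connectivity, $\Psi$ is an isometry. Homotopic diffeomorphisms of $\Sigma$ are isotopic, so $\psi=\Psi^{-1}$ is a reparametrization.

By the definitions of $s$ and $\Psi$, there is a $\Gamma$-invariant section $w$ of $B$ with
$$\varepsilon f'\circ\psi=\sqrt{1+|w|^2}\,f+w .$$
The left side induces the metric $\psi^*h'=h$. By (5) and (6), this forces
$$\nabla w=0,\qquad|\langle w,\eta\rangle|=|w| .$$

If $w=0$, then $f'\circ\psi=\varepsilon f$. Otherwise $w$ vanishes nowhere, and $|\eta|\le1$ forces $|\eta|\equiv1$ and $\eta\in\mathbb Cw$. So $f$ is exceptional and $w=(\sinh\tau)u$, with $\tau$ constant and $u$ as in Lemma 2.3. Since $u$ is then $\Gamma$-invariant, $P$ commutes with $\rho$, and
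$$
\varepsilon f'\circ\psi=(\cosh\tau)f+(\sinh\tau)u=e^{\tau P}f.\tag{9}
$$
This proves Theorem C(1). ∎

Formulas (7) and (8) also express the area in terms of $\rho$ alone:
$$\operatorname{Area}(h)=\min_{h',V'}\int_\Sigma\ \max_{s\in V',\,|s|=1}|dV'(Z')s|^2\,dA' .$$

### Proof of Theorem A

We prove the statement for all holomorphic alternating surfaces, allowing $\beta\equiv0$.

Take $\psi$ and $\varepsilon$ as above, and put $s=\varepsilon f'\circ\psi$. Since $\psi$ is an orientation-preserving isometry and $f'$ is holomorphic,
$$
s\times ds(Z)=i\varepsilon\,ds(Z).\tag{10}
$$

Suppose that (9) holds with $\tau\ne0$. Put $C=\cosh\tau$ and $S=\sinh\tau$, and normalize $\nu$ as in Lemma 2.3. Then $s=Cf+Su$ and $ds(Z)=CZ+S\bar\nu$. We have $u\times Z\in N_{\mathbb C}$ and $u\times\bar\nu\in T_{\mathbb C}$. So the $N$-component of (10) reads
$$CS\,(u\times Z-i\bar\nu)=i\varepsilon S\,\bar\nu .$$
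Hence $u\times Z=i(1+\varepsilon/C)\bar\nu$. This is impossible, because $|u\times Z|=|\bar\nu|=1$ and $C>1$.

Therefore $s=f$, and (10) gives $\varepsilon=1$. ∎

## 5. The holonomy map is an embedding

We first bound the conformal structure by the length spectrum. Such domination estimates appear in [CTT, BDL].

Write $h=e^{2\phi}h_0$ with $h_0$ hyperbolic. By (2),
$$
\Delta_{h_0}\phi=-1+(1-|\beta|^2)e^{2\phi}.\tag{11}
$$
Evaluating at a minimum of $\phi$ gives $\phi\ge0$. Lemma 3.3 then gives
$$\cosh d_{h_0}(x,\gamma^jx)\le-\langle f(x),\rho(\gamma)^jf(x)\rangle.$$
Letting $j\to\infty$, we find that hyperbolic lengths satisfy
$$
\ell_{h_0}(\gamma)\le\log\|\rho(\gamma)\|\tag{12}
$$
for any fixed operator norm.

Recall that $\mathcal X(\Sigma,\mathsf G_2')$, the space of conjugacy classes of reductive representations, is metrizable [RS].

**Proposition 5.1.** *Let $[\rho_n,f_n]\in\mathcal H(\Sigma)$ with $[\rho_n]\to[\rho]$. After passing to a subsequence and changing representatives, $\rho_n\to\rho$, and the $f_n$ with their splittings converge smoothly on compact sets to a $\rho$-equivariant holomorphic alternating surface.*

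*Proof.* The quotient map to the character variety is open, so we may assume that $\rho_n\to\rho$.

*Conformal structures.* By (12), each $\gamma$ has bounded length for the hyperbolic metrics $h_{0,n}$. So these metrics stay in a compact part of Teichmüller space. After reparametrizing and passing to a subsequence, $h_{0,n}\to h_0$ smoothly.

*Induced metrics.* Fix $o\in\mathrm{Gr}$ and a smooth compactly supported $\kappa\ge0$ on $\widetilde\Sigma$ with $\sum_\gamma\kappa(\gamma^{-1}x)=1$. Let $V_n'(x)$ be the barycenter of the points $\rho_n(\gamma)o$ with weights $\kappa(\gamma^{-1}x)$. These maps are $\rho_n$-equivariant and converge smoothly.

Proposition 4.1, applied to $f_n$ and $V_n'$, therefore bounds $\operatorname{Area}(h_n)=\int e^{2\phi_n}dA_{0,n}$. By (11) and Lemma 2.2, $\Delta_{h_{0,n}}\phi_n\ge-1$. The mean value inequality now bounds $\phi_n$ from above. Since $\phi_n\ge0$, the metrics $h_n$ are uniformly bi-Lipschitz to $h_0$.

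*Gauss maps.* Let $V_n=\mathbb Rf_n\oplus N_n$. By (1), the $(1,0)$-part of $dV_n$ has components $1,\beta_n,\eta_n$. These are holomorphic and have norm at most $1$. So the maps $V_n$ are harmonic and uniformly Lipschitz.

The group $\mathsf G_2'$ acts transitively on $\mathbf H^{4,2}$ with stabilizer $\mathsf{SU}(2,1)$ [CT, §3.2]. Hence we may move $(\rho_n,f_n)$ by $\mathsf G_2'$ so that $V_n(x_0)$ is independent of $n$. The new representations $\hat\rho_n$ are bounded, because $\hat\rho_n(\gamma)V_n(x_0)=V_n(\gamma x_0)$.

By elliptic regularity, along a subsequence $\hat\rho_n\to\hat\rho$ and $V_n$ converges smoothly on compact sets to a $\hat\rho$-equivariant harmonic map. Thus $\hat\rho$ is reductive [Co], and $[\hat\rho]=[\rho]$. After one more fixed conjugation, $\hat\rho=\rho$.

*The curves.* The vector $f_n$ is a unit vector of $V_n$, and $df_n$ takes values in $V_n^\perp$ with bounded norm. So the $f_n$ are locally bounded in $C^1$. By (1),
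$$\Delta_{h_{0,n}}f_n=\operatorname{tr}_{h_{0,n}}\langle df_n,df_n\rangle\,f_n .$$
By elliptic regularity, a subsequence converges smoothly on compact sets. The limit is a spacelike immersion, since $h_n\ge h_{0,n}$.

The bundles $T_n$, $N_n=V_n\cap f_n^\perp$ and $B_n=(V_n\oplus T_n)^\perp$ then converge smoothly. Equations (1) and the holomorphicity conditions pass to the limit. ∎

### Proof of Theorem B

The map $\mathrm{Hol}$ is continuous, and it is injective by Theorem A.

Suppose $\mathrm{Hol}[\rho_n,f_n]\to\mathrm{Hol}[\rho,f]$. By Proposition 5.1, every subsequence has a further subsequence converging to a $\rho$-equivariant holomorphic alternating surface. By Theorem A, in the form proved above, this limit is a reparametrization of $f$. Its splitting is then the Frenet splitting, because $f$ is not totally geodesic. Hence $[\rho_n,f_n]\to[\rho,f]$, and $\mathrm{Hol}^{-1}$ is continuous on the image.

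Now let $[\rho]$ be any limit of holonomies from $\mathcal H_d(\Sigma)$, and let $f$ be the limit surface given by Proposition 5.1. It satisfies (4) with the same $d$. If $\beta\not\equiv0$, then $[\rho,f]\in\mathcal H_d(\Sigma)$. If $\beta\equiv0$, then $f$ is totally geodesic with area $4\pi(g-1)$, and (4) gives $d\le g-1$. ∎

## 6. The Anosov property

This section proves Theorem C(2). We use the following criterion [GGKW, Theorem 1.3]. A representation $\rho:\Gamma\to\mathsf{GL}(E)$ is $P_1$-Anosov if and only if both of these conditions hold.

- The ratio of the first two singular values of $\rho(\gamma)$ tends to infinity as $\gamma\to\infty$.
- There are continuous equivariant maps from $\partial\Gamma$ to lines and to hyperplanes, transverse at distinct points, which send the attracting point of each $\gamma\ne1$ to attracting fixed points of $\rho(\gamma)$.

When $\rho$ preserves $\langle\cdot,\cdot\rangle$, these lines are null and the hyperplanes are their orthogonals.

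Suppose first that $f$ is exceptional and that $\rho$ is $P_1$-Anosov. The operator $P$ of Lemma 2.3 commutes with $\rho$ on a subgroup of index at most two. The attracting lines of elements of this subgroup are eigenlines of $P$, and they are dense in the limit curve. By connectedness the limit curve lies in one eigenspace of $P$. This is impossible: $\ker P$ contains no null line, and the other two eigenspaces are totally isotropic.

From now on assume $|\eta|\le k$, with $0<k<1$. We study gradient lines of the components of a constant vector, in the spirit of Filip and Zhang (see [Zh]).

For $v\in E$, decompose $v=af+t+n+w$ along $\mathbb Rf\oplus T\oplus N\oplus B$. We write $a_v$ when the vector needs to be specified, and put $\|v\|_x^2=a^2+|t|^2+|n|^2+|w|^2$. From $dv=0$ and (1), for real unit $X$,
$$
\operatorname{grad}a=-t,\qquad|\nabla_Xt+aX|\le|n|,\qquad|\nabla_Xw|\le k|n|.\tag{13}
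$$

**Lemma 6.1.** *Suppose that $|w|\le a$ and $|n|\le|t|$ everywhere, and that $|w|\le ka$ at every zero of $t$. Then $|w|\le ka$ everywhere.*

*Proof.* Follow the vector field $t/|t|$ from a point where $t\ne0$. By (13), $\dot a=-|t|$ and $|w|-ka$ is nondecreasing. If the flow line has finite length, it converges to a zero of $t$, and we are done.

Otherwise, (13) shows that the derivative of $|t|+a$ is at most $-a$. So $a$ is integrable and decreasing, and tends to $0$. Hence $|w|-ka\to0$, and the conclusion follows again. ∎

Define the invariant cones
$$\mathcal C=\{v:|w|\le a\text{ everywhere}\},\qquad\Lambda=\{v\ne0\text{ null}:|w|\le ka\text{ everywhere}\}.$$
Note that $\mathcal C=\{v:\langle v,F\rangle\le0\text{ on }M\}$, so $F(M)\subset\mathcal C$ by Lemma 3.3.

**Lemma 6.2.**

1. *Each vector $f(y)$ satisfies $|w|\le ka$ everywhere, and $\Lambda\neq\emptyset$.*
2. *There is $C$ such that $\|v\|_x\le Ca_v(x)$ for all $x$ and all null $v\in\mathcal C$.*
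3. *A nonzero null vector of $\mathcal C$ that is orthogonal to a vector of $\Lambda$ belongs to $\Lambda$.*
4. *Each $f(y)$ is an interior point of $\mathcal C$.*

*Proof.* (1) Take $v=f(y)$. Minimizing the inequality of Lemma 3.3 over the fiber of $M$ at $x$ gives $a>|w|$ and $a^2-|w|^2\ge\cosh^2d_h(x,y)$. Thus $|t|^2-|n|^2\ge\sinh^2d_h(x,y)$. The only zero of $t$ is $y$, where $w=0$, so Lemma 6.1 applies. Since $\|f(y)\|_x\to\infty$ as $y\to\infty$, the limit points of $f(y)/\|f(y)\|_x$ lie in $\Lambda$.

(2) If $a_v(x)=0$, then $w(x)=0$. Also $t(x)=0$, because $x$ minimizes $a_v$. Since $v$ is null, $v=0$. The uniform bound follows by compactness of $\Sigma$.

(3) Such a vector $v$ satisfies $|t|^2-|n|^2=a^2-|w|^2\ge0$. If $t(x)=0$, then $v=af+w$ at $x$, with $|w|=a>0$. This gives $\langle v,v'\rangle\le-(1-k)a_va_{v'}<0$ for every $v'\in\Lambda$, contrary to assumption. So $t$ has no zero, and Lemma 6.1 applies.

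(4) We claim that $a_z(y)/\|z\|_y$ has a positive lower bound for $z\in F(M)$. Since $a_z(y)\ge1$, a sequence violating this would be unbounded. After normalization it would subconverge to a nonzero null vector of $\mathcal C$ with $a(y)=0$, contradicting (2). The claim implies that all $v$ near $f(y)$ satisfy $\langle v,F\rangle\le0$. ∎

Below, "geodesic" refers to the metric $h_0$.

**Lemma 6.3.** *There is an equivariant homeomorphism $\xi:\mathbb P\Lambda\to\partial\Gamma$. Distinct lines of $\mathbb P\Lambda$ are not orthogonal. Moreover $\|v\|_x\to0$ along geodesic rays ending at $\xi(v)$.*

*Proof. Construction.* For $v\in\Lambda$ we have $\sqrt{1-k^2}\le|\operatorname{grad}\log a_v|\le C$. The unit-speed descending gradient lines of $\log a_v$ are therefore uniform quasigeodesics. The line starting at $x$ has an endpoint $\xi(x,v)$, which is continuous in $(x,v)$.

By the Morse lemma, $a_v\le C'a_v(x)$ on the geodesic ray from $x$ to $\xi(x,v)$, with $C'$ uniform. Also $\|v\|\to0$ along every ray with that endpoint.

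If $\xi(\cdot,v)$ were not constant, its image would contain an arc, and hence both fixed points of some $\gamma\ne1$. Then $\rho(\gamma)^jv\to0$ both as $j\to+\infty$ and as $j\to-\infty$, which is impossible for $v\neq0$. So $\xi(v)$ is well defined. The map $\xi$ is continuous and equivariant, and it is onto by minimality of the action on $\partial\Gamma$.

Apply the bound $a_v\le C'a_v(x)$ along complete geodesics ending at $\xi(v)$. It shows that $a_v$ does not tend to $0$ along a ray to any other boundary point.

*Orthogonality.* If $\xi(v)=\xi(v')$, then $|\langle v,v'\rangle|\le\|v\|_x\|v'\|_x\to0$ along a ray, so $v\perp v'$. Conversely, if $v\perp v'$, then $v+v'\in\Lambda$. Both $a_v$ and $a_{v'}$ tend to $0$ along rays to $\xi(v+v')$, so $\xi(v)=\xi(v')$.

*Comparison in a fiber.* By the previous step and compactness of the unit tangent bundle of $\Sigma$, there is $C_1$ such that
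$$C_1^{-1}\le\frac{|\langle z,v\rangle|}{a_z(x)a_v(x)}\le C_1$$
whenever $z,v\in\Lambda$ and $x$ lies on a geodesic from $\xi(z)$ to $\xi(v)$.

Suppose $\xi(v)=\xi(v')$. Then $a_v/a_{v'}$ varies by a factor at most $C_1^4$ along each geodesic ending at that point. Any two such geodesics are asymptotic, and $\log(a_v/a_{v'})$ is Lipschitz. Hence $\log(a_v/a_{v'})$ is bounded on $\widetilde\Sigma$.

*Injectivity.* Suppose $\xi(v)=\xi(v')$, so that $v$ and $v'$ span a totally isotropic subspace. Let $\lambda\ge0$ be maximal such that $v''=v-\lambda v'\in\Lambda\cup\{0\}$.

If $v''\neq0$, then $\xi(v'')=\xi(v')$, so $a_{v'}/a_{v''}$ is bounded. For small $\delta>0$ we then have
$$k(a_{v''}+\delta a_{v'})\le a_{v''}-\delta a_{v'} .$$
So $v''-\delta v'$ is a nonzero null vector of $\mathcal C$ orthogonal to $v'$. By Lemma 6.2(3) it lies in $\Lambda$, contradicting maximality. Thus $v=\lambda v'$.

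So $\xi$ is a continuous bijection between compact Hausdorff spaces, and hence a homeomorphism. ∎

### End of the proof of Theorem C(2)

By Lemma 6.3, the maps $\Xi=\xi^{-1}$ and $\Xi^\perp$ are continuous, equivariant and transverse.

*Singular values.* Let $\gamma_j\to\infty$. By Lemma 3.3, $\|\rho(\gamma_j)\|\to\infty$. Any limit $L$ of $\rho(\gamma_j)/\|\rho(\gamma_j)\|$ therefore has totally isotropic image. It also satisfies $L\mathcal C\subset\mathcal C$.

If $Lf(y)=0$, then Lemma 6.2(4) gives $\pm Lv\in\mathcal C$ for all small $v$. Then $L=0$ by Lemma 6.2(2), which is false. So $Lf(y)\in\Lambda$ by Lemma 6.2(1).

By Lemmas 6.2(3) and 6.3, $L\mathcal C$ lies in the line spanned by $Lf(y)$. Since $\mathcal C$ has nonempty interior, $L$ has rank one, and its image belongs to $\mathbb P\Lambda$. This proves the singular value condition.

*Attracting points.* Let $\gamma\neq1$ have attracting and repelling points $\gamma^\pm$, and let $v^\pm\in\Lambda$ span $\Xi(\gamma^\pm)$. These are eigenvectors of $\rho(\gamma)$ with eigenvalues $\lambda^{\pm1}$. The last assertion of Lemma 6.3 gives $\lambda>1$. Put $Q=\{v^+,v^-\}^\perp$.

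Any limit $L$ of $\rho(\gamma)^j/\|\rho(\gamma)^j\|$, as $j\to+\infty$, commutes with $\rho(\gamma)$. Its image is thus $\Xi(\gamma^+)$ or $\Xi(\gamma^-)$. Since $L$ preserves $Q$, it vanishes on $Q$. It also kills $v^-$, so $Lv^+\ne0$.

Hence $\|\rho(\gamma)^j|_Q\|/\lambda^j\to0$, and $\rho(\gamma)$ has spectral radius less than $\lambda$ on $Q$. So $\Xi(\gamma^+)$ and $\Xi(\gamma^+)^\perp$ are attracting fixed points. By the criterion, $\rho$ is $P_1$-Anosov. ∎

## References

[BDL] S. Bronstein, C. Davalo, Q. Li, *Anosov representations from cyclic Higgs bundles*, arXiv:2611.14302.

[Co] K. Corlette, *Flat G-bundles with canonical metrics*, J. Differential Geom. 28 (1988).

[CT] B. Collier, J. Toulisse, *Holomorphic curves in the 6-pseudosphere and cyclic surfaces*, arXiv:2302.11516.

[CTT] B. Collier, N. Tholozan, J. Toulisse, *The geometry of maximal representations of surface groups into SO₀(2,n)*, Duke Math. J. 168 (2019).

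[CTW] B. Collier, J. Toulisse, R. Wentworth, *Higgs bundle, isomonodromic leaves and minimal surfaces*, arXiv:2512.07152.

[DE] C. Davalo, P. Evans, work on cyclic $\mathsf G_2'$-Higgs bundles (2026), as described in [BDL, §1].

[DL] S. Dai, Q. Li, *On cyclic Higgs bundles*, arXiv:1710.10725.

[GGKW] F. Guéritaud, O. Guichard, F. Kassel, A. Wienhard, *Anosov representations and proper actions*, Geom. Topol. 21 (2017).

[La1] F. Labourie, *Flat projective structures on surfaces and cubic holomorphic differentials*, Pure Appl. Math. Q. 3 (2007).

[La2] F. Labourie, *Cyclic surfaces and Hitchin components in rank 2*, Ann. of Math. 185 (2017).

[Lo] J. Loftin, *Affine spheres and convex $\mathbb{RP}^n$-manifolds*, Amer. J. Math. 123 (2001).

[LZ] Q. Li, J. Zhang, *Infinitesimal rigidity of cyclic surfaces and alternating surfaces*, arXiv:2605.10554.

[Nie] X. Nie, *Cyclic Higgs bundles and minimal surfaces in pseudo-hyperbolic spaces*, Adv. Math. 436 (2024), 109402.

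[RS] R. Richardson, P. Slodowy, *Minimum vectors for real reductive algebraic groups*, J. London Math. Soc. 42 (1990).

[SST] A. Seppi, G. Smith, J. Toulisse, *On complete maximal submanifolds in pseudo-hyperbolic space*, arXiv:2305.15103.

[ST] N. Sagman, O. Tošić, *On Hitchin's equations for cyclic G-Higgs bundles*, arXiv:2410.20853.

[Zh] J. Zhang, *Non-maximal Anosov representations from surface groups to SO₀(2,3)*, arXiv:2406.08118.
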